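# The Strongly Interacting $WW$ System: An Optimal Floor for the Like-Sign Gold-Plated Mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the $W_L^+W_L^+$ scattering amplitude at finite energy for every tree-level or large-$N$ symmetry breaking sector without doubly charged states. The resonances may have any spins and couplings. The only inputs are the $hWW$ coupling and the mass $M$ of the lightest new state. For $s\le M^2/3$ we find the exact range of the amplitude at every angle, and the unique amplitude that minimizes it. For $s\le M^2$ our lower bound is within 9% of the true minimum. At $90^\circ$ the amplitude cannot vanish below $s=2M^2$. As a result, the like-sign signal from $\sqrt s\le M/2$ is always more than half of the low-energy-theorem prediction, whatever the cuts.

## 1. Introduction

The Higgs boson removes most of the energy growth of longitudinal $WW$ scattering. If its coupling to the $W$ is a factor $c_V<1$ times the Standard Model value, a fraction $\xi=1-c_V^2$ of the growth survives, and heavier states must remove it. The like-sign channel is a clean place to look for this growth, and there is now evidence for longitudinal polarization in it [1].

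Bagger *et al.* [2] computed the purely leptonic, "gold-plated" rates for eight models with $\xi=1$, and found an observable channel for each. Their like-sign signal ranges from 6.4 to 25 events per SSC year. Chanowitz and Kilgore [3] traced the depletion of this signal to crossed-channel vector exchange, and estimated the worst case within a vector model. Recent studies also proceed model by model [4]. Such surveys leave open how small the signal can be when the spectrum is arbitrary.

Dispersion relations give a sum rule for $\xi$ [5] and sign constraints on the quartic couplings [6]. With full crossing symmetry [7], they confine the low-energy coefficients of large-$N$ Goldstone scattering to a compact region. This region was found by Albert and Rastelli [8] and studied further in Refs. [9,10]. Those bounds concern Taylor coefficients at zero energy. To our knowledge, the range of the physical amplitude at finite energy has not been determined.

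Here we address that problem for the like-sign mode. We take the *signal* to be the amplitude $\tilde T$ left after light Higgs exchange is removed. Under the assumptions of section 2, we prove that for $-M^2\le t,u\le0$,

$$
\frac{\xi M^2}{v^2}\,\frac{sM^2-(k-2)\,tu}{(M^2-t)(M^2-u)}\ \le\ -\tilde T\ \le\ \frac{\xi s}{v^2},
\tag{1.1}
$$

where $v=246$ GeV and

$$
k=\begin{cases}
\kappa\equiv 1/(1-\ln2)=3.25889\ldots & \text{for } s\le M^2/3,\\
7/2 & \text{for } s\le M^2,\\
4 & \text{for } s\le 2M^2 .
\end{cases}
\tag{1.2}
$$

The upper bound is the low-energy theorem (LET), and is elementary. The lower bound is our main result. For $s\le M^2/3$ neither can be improved.

Section 2 fixes the reference amplitude and the assumptions. Section 3 gives the dispersive representation and three examples. Section 4 proves Eq. (1.1), and section 5 converts it into rates. We discuss limitations in section 6 and conclude in section 7.

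## 2. Standard Model

As in Ref. [2], we use the equivalence theorem [11] and neglect the gauge couplings. The amplitude $T(t,u)$ for $W_L^+W_L^+\to W_L^+W_L^+$ is symmetric in $t$ and $u$, with $s+t+u=0$. We write

$$
T=\frac{c_V^2m_h^2}{v^2}\left[\frac{t}{m_h^2-t}+\frac{u}{m_h^2-u}\right]+\tilde T .
\tag{2.1}
$$

In the Standard Model $c_V=1$ and $\tilde T=0$. In a Higgsless model $c_V=0$. Any further light neutral scalars can be separated in the same way.

We make four assumptions, for each fixed $u\in[-M^2,0]$.

1. $\tilde T$ is real analytic in $t$, except for poles or cuts at real $t\ge M^2$.
2. $\tilde T/t\to0$ as $|t|\to\infty$, so that a once-subtracted dispersion relation holds.
3. For $t\ge M^2$, which is the physical region of elastic $W^+W^-$ scattering,
$$
{\rm Im}\,\tilde T=16\pi\sum_{\ell\ge0}(2\ell+1)\,\rho_\ell(t)\,P_\ell(1+2u/t),\qquad \rho_\ell\ge0 .
$$
4. The low-energy theorem holds: $\tilde T(t,0)=\xi t/v^2+O(t^2)$, with $\xi>0$.

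The first assumption excludes doubly charged states, which would give singularities in $s$. It also neglects loops of the light particles. These are the standard assumptions of the large-$N$ pion bootstrap [8,9], except that we need no Regge bound at fixed $s$. Above $M$, the $W^+W^-$ spectrum may be continuous and inelastic.

## 3. Beyond the Standard Model

Define

$$
x=-\frac{t}{M^2},\qquad y=-\frac{u}{M^2},\qquad \tilde T=-\frac{\xi M^2}{v^2}\,F(x,y).
$$

We label a state of mass $m$ by $z=M^2/m^2\in(0,1]$, and introduce the positive average

$$
\langle X\rangle=\frac{16v^2}{\xi}\sum_\ell(2\ell+1)\int_{M^2}^\infty\frac{dm^2}{m^4}\,\rho_\ell(m^2)\,X(\ell,z).
$$

We will use the abbreviations

$$
\epsilon=1-z,\qquad e_w=\frac{w}{1+w},\qquad f_w=\frac{w}{1+wz},\qquad
R_w=\frac{f_w}{e_w}=1+\epsilon f_w=\frac1{1-\epsilon e_w}.
$$

The dispersion relation at $u=0$ gives $F(x,0)=\langle f_x\rangle$. Assumption 4 then gives $\langle1\rangle=1$, which is the sum rule of Ref. [5]. At fixed $u$ we subtract at $t=0$, where crossing gives $F(0,y)=\langle f_y\rangle$. Hence

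$$
F(x,y)=\big\langle f_y+f_x\,P_\ell(1-2yz)\big\rangle,\qquad 0\le x,y\le1 .
\tag{3.1}
$$

Since $P_\ell\le1$ and $f_w\le w$, we have $F\le x+y$. This is the upper bound in Eq. (1.1). The lower bound reads $F\ge F_k$, where

$$
F_k=e_x+e_y-k\,e_xe_y=\frac{x+y-(k-2)xy}{(1+x)(1+y)} .
\tag{3.2}
$$

### 3.1 Spin-zero resonances

A single scalar gives $F=f_x+f_y$. As its mass grows, $F$ approaches $x+y$. The upper bound is therefore optimal.

### 3.2 Spin-one resonances

The chirally coupled vector model of Ref. [2] gives

$$
F_V=\Big(1-\frac{3a}4\Big)(x+y)+\frac a4\left[\frac{2x+y}{1+y}+\frac{2y+x}{1+x}\right],
\qquad a=\frac{192\pi v^2\,\Gamma_V}{M^3}.
\tag{3.3}
$$

This grows linearly in $x$, so it does not itself satisfy assumption 2. For $a=4/3$ it is a pointwise limit of amplitudes that do [8,9]. Equation (1.1) holds for all such limits, and for their mixtures with scalars.

### 3.3 Resonances of every spin

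The function $F_\kappa$ is the scalar-subtracted "$su$-model" of Refs. [8,9], adapted there from a construction in Ref. [7]. To see that it satisfies our assumptions, write $F_\kappa=e_y+e_x(1-\kappa e_y)$ and set $c=1-2y$. Heine's formula gives

$$
1-\kappa e_y=1-\kappa+\frac{2\kappa}{3-c}=2\kappa\sum_{\ell\ge1}(2\ell+1)\,Q_\ell(3)\,P_\ell(c).
$$

The $\ell=0$ term cancels because $Q_0(3)=\frac12\ln2$. The other weights are positive and sum to one. Thus $F_\kappa$ has the form (3.1), with a tower of all spins $\ell\ge1$ at mass $M$. By mixing the tower with a heavy scalar, we obtain every value from $F_\kappa$ up to $x+y$.

## 4. The Lower Bound

By symmetry we take $x\le y$. At $x=0$ we have $F=\langle f_y\rangle\ge e_y=F_k$, so we may assume $x>0$.

### 4.1 Legendre inequalities

For $\ell\ge1$ let $q_\ell(c)=2P_\ell'(c)/[\ell(\ell+1)]$. On $[-1,1]$ we have $|P_\ell|,|q_\ell|\le1$, and we claim that

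$$
P_\ell(c)\ge-\max(\tfrac12,-c),\qquad q_\ell(c)\ge-\max(\tfrac14,-c),
\tag{4.1}
$$

$$
1-P_\ell(c)\le3\,[1+q_\ell(c)].
\tag{4.2}
$$

Both proofs use classical tools [12]. The functions $P_\ell$ and $q_\ell$ are the Gegenbauer polynomials $g$ of the unit sphere in $\mathbb R^\nu$, with $\nu=3$ and $\nu=5$, normalized to $g(1)=1$. Set $b=1/(\nu-1)$.

For $c\ge-b$ there are $\nu$ unit vectors $\hat n_i$ whose mutual inner products all equal $c$. The addition theorem gives $\sum_{ij}g(\hat n_i\cdot\hat n_j)\ge0$, so $g(c)\ge-b$.

Equation (4.1) is immediate in degrees zero and one. In degree $n\ge2$, let $c_0\ge0$ be the largest critical point of $g$, and let $c_1>c_0$ be its largest zero. The differential equation for $g$ shows that

$$
g^2+\frac{(1-c^2)\,g'^2}{n(n+\nu-2)}
$$

increases on $[0,1]$. Hence $|g|\le|g(c_0)|\le b$ on $[0,c_1]$. On $[c_1,1]$ the polynomial is convex, so $0\le g\le c$. By parity, $|g(c)|\le\max(b,|c|)$ everywhere. Together with the previous paragraph, this proves Eq. (4.1).

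Equation (4.2) is trivial unless $q_\ell(c)<-1/3$. In that case Eq. (4.1) and parity force $c<0$ and $\ell$ even. Put $h=-c$ and $Q=q_\ell(h)=-q_\ell(c)$. Since $Q>1/4$, the point $h$ lies beyond the largest zero, where $q_\ell$ is convex. Therefore

$$
Q\le h,\qquad (1-h)\,q_\ell'(h)\le1-Q .
$$

Legendre's equation reads $P_\ell(h)=hQ-\frac12(1-h^2)q_\ell'(h)$. It follows that

$$
1-P_\ell(c)=(1-Q)+(1-h)Q+\tfrac12(1+h)(1-h)\,q_\ell'(h)\le3(1-Q),
$$

which is Eq. (4.2).

### 4.2 Crossing

Let $d_w=[1-P_\ell(1-2wz)]/e_w$. This is nonnegative, and Eq. (4.1) gives $d_w\le3/(2e_w)$ for $w\le3/4$. Equation (3.1) becomes $F=\langle f_x+f_y\rangle-e_xe_yK$, where

$$
K(x,y)=\langle R_x\,d_y\rangle=\langle R_y\,d_x\rangle .
\tag{4.3}
$$

The second equality is crossing symmetry. It shows that $K$ increases in each argument. Since $f_w-e_w=\epsilon e_w^2R_w$,

$$
F-F_\kappa=\big\langle\epsilon\,(e_x^2R_x+e_y^2R_y)\big\rangle-e_xe_y\,(K-\kappa).
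\tag{4.4}
$$

We need an upper bound on $K$. We obtain it by smearing Eq. (4.3) over momentum transfer, a technique used, for example, in Ref. [13]. Our weight is chosen so that all spins $\ell\ge1$ contribute equally at $z=1$.

Let a bar denote the average over $w\in[0,1]$ with probability weight $\kappa e_w\,dw$. Integrating Legendre's equation gives

$$
\bar d=\kappa(1-\epsilon q),\qquad q\equiv q_\ell(1-2z),
$$

for $\ell\ge1$, while $\bar d=0$ for $\ell=0$. Using Eq. (4.1), we find

$$
\bar K(x)\equiv\langle\bar R\,d_x\rangle=\langle R_x\bar d\,\rangle
\le\kappa+\kappa\big\langle\epsilon R_x(e_x+\beta)\big\rangle,
\qquad\beta=\max(\tfrac14,1-2\epsilon).
\tag{4.5}
$$

We also need to bound $\bar f$. The function $f_w$ is convex in $e_w$ and concave in $w$. The relevant means are

$$
\bar e=\kappa(\tfrac32-2\ln2)>\tfrac{10}{27},\qquad \bar w=\kappa(\ln2-\tfrac12)<\tfrac1{1.588}.
$$

With $y_0=10/17$, Jensen's inequality gives

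$$
f_{y_0}=\frac1{2.7-\epsilon}\ \le\ \bar f\ \le\ \frac1{2.588-\epsilon}.
\tag{4.6}
$$

### 4.3 The bounds with $k=7/2$ and $k=4$

Suppose $x\le3/4$. Since $f_w$ increases and $f_w/w$ decreases, Eq. (4.6) implies

$$
R_y-\bar R\le\epsilon f_y\,(1-y_0/y)_+ ,
$$

where $(\cdot)_+$ is the positive part. Insert this in $K=\langle R_yd_x\rangle$. Then use $d_x\le3/(2e_x)$, Eqs. (4.4) and (4.5), and $R_y\ge R_x$. The result is

$$
F-F_\kappa\ge e_xe_y\big\langle\epsilon R_x(N-\kappa\beta)\big\rangle,
\qquad N=\frac{e_x}{e_y}+\chi\,\frac{e_y}{e_x}-\kappa e_x ,
\tag{4.7}
$$

with $\chi=1-\frac32(1-y_0/y)_+>0$.

*1) The region $x+y\le1$.* Here $e_x\le1/3$. If $y\le y_0$, then $N\ge2-\kappa/3>0.89$. If $y>y_0$, then $e_x\le(1-y)/(2-y)\le7/24$, and

$$
\chi\,\frac{e_y}{e_x}\ge\frac{(3y_0-y)(2-y)}{2(1-y^2)}\ge1.26 .
$$

The last step holds because $3.52y^2-\frac{64}{17}y+\frac{60}{17}-2.52$ has negative discriminant. Since $e_x/e_y\ge2e_x$, we again get

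$$
N\ge1.26-\tfrac7{24}(\kappa-2)>0.89 .
$$

When $\beta=1/4$, the integrand in Eq. (4.7) is nonnegative. When $\beta=1-2\epsilon$, it is at least $-0.24$. This follows from $R_x\le1/(1-\epsilon/3)$ and

$$
\epsilon\,(2.369-6.517\epsilon)\le0.24\,(1-\epsilon/3),
$$

whose discriminant, $2.449^2-4(6.517)(0.24)$, is negative. As $\kappa+0.24<7/2$, we have proved $F\ge F_{7/2}$.

*2) The region $y\le3/5$.* Now $\chi\ge33/34$, $e_x\le3/8$ and $R_x\le8/5$. Therefore

$$
N\ge2\sqrt{33/34}-3\kappa/8>0.74 .
$$

For either form of $\beta$ we have $\epsilon(\kappa\beta-0.74)<1/4$. The integrand in Eq. (4.7) thus exceeds $-0.4$, and $F\ge F_4$.

*3) The region $3/5\le y\le1$.* Here we use Eqs. (3.1) and (4.1) directly. With $\mu=\max(\frac12,2y-1)\le1$, they give, for any $x\le y\le1$,

$$
F\ge\langle e_yR_y-\mu e_xR_x\rangle\ge e_y-\mu e_x .
\tag{4.8}
$$

For $3/5\le y\le1$ we have $1+\mu\le4e_y$, so again $F\ge F_4$.

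### 4.4 The optimal bound

Let $\Delta=\langle\epsilon\rangle$. This vanishes only if all the spectral weight lies at mass $M$. The key estimate is

$$
K(\tfrac16,\tfrac16)\le\kappa+1.9\,\Delta .
\tag{4.9}
$$

Equation (4.5) is too weak for this purpose, because even spins just above $M$ have $q\simeq-1$. We therefore add a second crossing relation, which separates even from odd spins.

Write Eq. (4.3) for the three pairs formed from $w=1/6$, $w=1$ and the average over $w$, and add them cyclically. Since $R_w=1+\epsilon f_w$, the terms without $\epsilon$ cancel. What remains is $\langle\epsilon Z\rangle=0$, where

$$
Z=(f_1-f_{1/6})\,\bar d-(f_1-\bar f)\,d_{1/6}-(\bar f-f_{1/6})\,d_1 .
$$

Consequently

$$
K(\tfrac16,\tfrac16)-\kappa=\Big\langle R_{1/6}\,\bar d-\kappa-\epsilon(\bar f-f_{1/6})\,d_{1/6}-\tfrac53\,\epsilon Z\Big\rangle .
\tag{4.10}
$$

For $\ell=0$ the integrand is $-\kappa$. For $\ell\ge1$ we write it as $\epsilon\Lambda$, and show that $\Lambda<1.9$.

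Put $D=1-P_\ell(1-2z)$. Using $d_1=2D$, $f_1=1/(2-\epsilon)$ and $f_{1/6}=1/(7-\epsilon)$, we find

$$
(7-\epsilon)\Lambda=\kappa(1-7q)-\frac{25\kappa}3\,\frac{1-\epsilon q}{2-\epsilon}+A\,d_{1/6}+B\,D .
$$

The coefficients $A$ and $B$ are bounded by Eq. (4.6):

$$
A=(7-\epsilon)\Big[\tfrac53(f_1-\bar f)-(\bar f-f_{1/6})\Big]
\le\frac{94\epsilon-13}{30(2-\epsilon)(2.7-\epsilon)}
\le\frac{2.7\,\epsilon}{1.7\,(2-\epsilon)},
$$

$$
B=\tfrac{10}3(7-\epsilon)(\bar f-f_{1/6})\le\frac{14.707}{2.588-\epsilon}\le5.69+3.58\,\epsilon .
$$

In the last step we bounded a convex function by its chord. Since $0\le d_{1/6}\le21/2$ and $25\kappa/3>27.15$, we obtain $(7-\epsilon)(\Lambda-1.9)\le U(q,D)$, where

$$
U=\kappa(1-7q)+\frac{16.7\epsilon-27.15\,(1-\epsilon q)}{2-\epsilon}+(5.69+3.58\epsilon)D-13.3+1.9\epsilon .
$$

The function $U$ is affine in $(q,D)$ and increases with $D$. By Eqs. (4.1) and (4.2), the point $(q,D)$ lies on or below the broken line through

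$$
(-1,0),\qquad(-\tfrac13,2),\qquad(1,D_1).
$$

Here $D_1=2$ for $\epsilon<1/4$, and $D_1=3/2$ for $\epsilon\ge1/4$. It suffices to check these three vertices.

At the first,

$$
U\le12.78+1.9\epsilon-\frac{27.15+10.45\epsilon}{2-\epsilon}<0,
$$

because the fraction is at least $13.57+5.2\epsilon$.

At the second,

$$
U\le19.42-9.06(2-\epsilon)-\frac{11.85}{2-\epsilon}\le19.42-2\sqrt{9.06\times11.85}<0 .
$$

At the third,

$$
U\le-76.70+1.9\epsilon+\frac{60.55}{2-\epsilon}+(5.69+3.58\epsilon)D_1 .
$$

At fixed $D_1$ the right side increases with $\epsilon$. It is below $-28$ at $(\epsilon,D_1)=(\frac14,2)$, and below $-0.3$ at $(1,\frac32)$. This proves Eq. (4.9).

Now let $x+y\le1/3$. If $y\le1/6$, then monotonicity of $K$, together with Eqs. (4.4) and (4.9), gives $F-F_\kappa\ge0.1\,e_xe_y\Delta$.

If $y>1/6$, write $e_y=(1+\zeta)/7$, with $0<\zeta\le3/4$. Concavity of $e_w$ gives $e_x\le(1-\zeta)/7$, so

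$$
\frac{e_x}{e_y}+\frac{e_y}{e_x}\ge2+4\zeta^2 .
$$

Because $R_w$ is convex in $e_w$ and $R_{y_0}\le\bar R$, we have $R_y\le(1-\tau)R_{1/6}+\tau\bar R$, with $\tau=27\zeta/43$. Moreover $R_{1/6}(\frac17+\beta)\le\frac87$, so Eq. (4.5) gives $\bar K(\frac16)\le\kappa+\frac87\kappa\Delta$. Therefore

$$
K(x,y)\le K(\tfrac16,y)\le(1-\tau)K(\tfrac16,\tfrac16)+\tau\bar K(\tfrac16)\le\kappa+(1.9+1.15\,\zeta)\,\Delta .
$$

We insert this in Eq. (4.4) and note that $0.1-1.15\zeta+4\zeta^2>0.017$. In both cases, then,

$$
F-F_\kappa\ \ge\ 0.017\,e_xe_y\,\Delta\ \ge\ 0\qquad\text{for }x+y\le\tfrac13 .
\tag{4.11}
$$

This completes the proof of Eq. (1.1). By section 3.3, the bound (4.11) is attained.

The minimizer is unique. If $F=F_\kappa$ at one point of this region with $x,y>0$, then $\Delta=0$. Equation (4.3) becomes $K=\langle d_y\rangle=\langle d_x\rangle$, so $K$ is a constant, which must be $\kappa$. Hence $F=F_\kappa$ identically.

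## 5. Numerical Results

At fixed $s$, the function $F_k$ is smallest at $90^\circ$. With $\hat s=s/M^2\le1$, the signal therefore obeys, at every angle,

$$
\left[\frac{1-(k-2)\hat s/4}{(1+\hat s/2)^2}\right]^2\ \le\ \frac{d\sigma}{d\sigma_{\rm LET}}\ \le\ 1 .
\tag{5.1}
$$

Table 1 compares this floor with the tower and with the two vector benchmarks of Ref. [2]. All entries are evaluations of the closed formulas above.

**Table 1:** The ratio $d\sigma/d\sigma_{\rm LET}$ at $90^\circ$. The last floor entry uses Eq. (4.8).

| $s/M^2$ | 1/16 | 1/4 | 1/3 | 1/2 | 1 | 3/2 |
|---|---|---|---|---|---|---|
| Proved floor | 0.850 | 0.530 | 0.432 | 0.270 | 0.077 | 0.020 |
| Tower $F_\kappa$ | 0.850 | 0.530 | 0.432 | 0.291 | 0.093 | 0.030 |
| Vec 2.0 ($a=3.19$) | 0.860 | 0.539 | 0.433 | 0.271 | 0.041 | 0.001 |
| Vec 2.5 ($a=3.04$) | 0.867 | 0.558 | 0.455 | 0.296 | 0.058 | 0.001 |

The true minimum lies between the first two rows. For $s\le M^2$, the ratio $F_{7/2}/F_\kappa$ is smallest at $x=y=1/2$, where it is $0.912$. Our amplitude bound is thus within 9% of optimal throughout this range.

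These results have three consequences.

*1) A guaranteed rate.* In the effective-$W$ treatment of Ref. [2], the number of events is an integral of the squared amplitude against a nonnegative weight. This weight contains the luminosity, the branching ratio and the cut efficiencies, and is the same for all models. Equation (5.1) therefore carries over to event rates, for any collider and any cuts. The signal from $\sqrt s\le M/2$ is more than 52% of the LET signal from the same region. Events at higher energy can only add to it.

*2) An upper bound on the lightest mass.* The left side of Eq. (5.1) exceeds $3/4$ at $\hat s=1/9$, and exceeds $1/2$ at $\hat s=1/4$. Suppose $\xi$ is known from Higgs couplings. A signal at or below three quarters of the LET value then requires a state lighter than $3\sqrt s$. A signal at or below one half requires a state lighter than $2\sqrt s$. Nothing need be assumed about the spin of that state.

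*3) A test of the benchmarks.* At $s=M^2$ and $90^\circ$, Eq. (3.3) gives $F_V=1-a/4$, while our bound is $5/18$. Agreement requires $a\le26/9$, which both benchmarks violate. Their amplitudes also vanish at $90^\circ$, at $s=1.43M^2$ and $s=1.57M^2$ respectively, where Eq. (1.1) forbids a zero. Near and above the resonance, they underestimate the wide-angle signal of every sector that satisfies our assumptions with the same $\xi$ and $M$.

## 6. Discussion

The absence of doubly charged states is essential, since they can cancel the signal. Their effect can nevertheless be bounded. Suppose they have masses above $M'\ge M$ and strength

$$
\eta=\frac{v^2}{\pi\xi}\int\frac{ds}{s}\,\sigma^{\rm tot}_{++}(s),
$$

and keep the other assumptions. The sum rule multiplies the right side of Eq. (3.1) by $1+\eta$. The new cut adds

$$
-\eta\left\langle\frac{y}{1-yz}+\frac{x\,P_\ell(1-2yz)}{(1-yz)(1-\hat sz)}\right\rangle' ,
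$$

where the prime denotes the normalized average over the new states. Using $P_\ell\le1$ in this term, and Eq. (4.8) in the other, we find for $x\le y\le1$ and $s<M'^2$ that

$$
F\ \ge\ (1+\eta)(e_y-\mu e_x)-\frac{\eta\,\hat s}{1-s/M'^2}.
$$

A floor therefore survives for small $\eta$, although this version is not optimal.

Our bounds are exact in the gaugeless theory at tree level, or at leading order in $1/N$. We have not controlled Goldstone loops, whose expected relative size is $\xi s/(16\pi^2v^2)$. They are small for a nearly standard Higgs boson at a few TeV. They are not small for the broad Higgsless benchmarks, so the comparison in section 5 concerns their tree amplitudes.

The Higgs term in Eq. (2.1) is negative in the physical region. So is photon and $Z$ exchange at leading order, $\frac14(g^2+g'^2)[(s-u)/t+(s-t)/u]$. Both interfere constructively with $\tilde T$. We have not recomputed the transverse backgrounds, and we make no new claim about discovery luminosities.

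We have not found the exact minimum for $s>M^2/3$. There is, however, a limit to how far any positive floor can extend. At $90^\circ$, $F_\kappa$ vanishes at

$$
s=\frac{4M^2}{\kappa-2}\simeq3.18M^2 .
$$

Raising the mass of the tower moves this zero to any higher energy. The first energy at which the $90^\circ$ amplitude can vanish thus lies between $s=2M^2$ and $s=3.18M^2$.

Finally, optimality here is relative to the assumptions of section 2. We do not claim that the degenerate tower arises in a complete field theory.

## 7. Conclusions

For tree-level sectors without doubly charged states, the survey of models in the like-sign channel can be replaced by the single inequality (1.1). It holds for resonances of any spin and to all orders in $s/M^2$. It gives the exact range of the signal for $s\le M^2/3$, and a nearly optimal floor up to the first resonance. At $90^\circ$ it excludes a cancellation for all $s<2M^2$. In this class of theories, a reduced $hWW$ coupling guarantees a like-sign gold-plated signal, and a measured depletion of that signal bounds the mass of the lightest new state.
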